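\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the pressure and temperature relaxation limit\\ for a one-velocity Baer--Nunziato model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burtea, Crin-Barat and Gonin-Joubert proved that classical solutions of a two-phase flow model with two pressures and two temperatures exist on a time interval independent of the relaxation times, and converge at an explicit rate to solutions of the equilibrium model. We give a short proof of these results. In logarithmic variables, one explicit diagonal matrix symmetrizes both the differential part and the two stiff terms, on the whole state space. The uniform bounds then follow from one energy estimate and an inequality for a $2\times2$ linear ordinary differential equation. The proof needs neither distinct adiabatic constants nor any separation between the two relaxation times.
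\end{abstract}

\section{Introduction}
\subsection{Presentation of the model}

The model of Baer and Nunziato \cite{BN} describes a mixture of two compressible phases, each with its own velocity, pressure and temperature. Once the velocities have equilibrated, one is left with the following system on $\R^d$, $d\geq1$, due to Kapila et al.\ \cite{Kapila}:
\begin{equation}\tag{$BN$}\label{BN}
\left\{
\begin{aligned}
&D_t\alpha_\pm=\pm\frac{\alpha_+\alpha_-}{\mu\varepsilon}\,\delta p,\\
&\partial_t(\alpha_\pm\rho_\pm)+\Div(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=0,\\
&\partial_t(\alpha_\pm\rho_\pm e_\pm)+\Div(\alpha_\pm\rho_\pm e_\pm u)+\alpha_\pm p_\pm\Div u
=\mp\frac{\alpha_+\alpha_-}{\mu\varepsilon}\,p_-\,\delta p\mp\frac{\delta\theta}{\mu}.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity and $D_t=\partial_t+u\cdot\nabla$. The phase $\pm$ has volume fraction $\alpha_\pm$, density $\rho_\pm$ and temperature $\theta_\pm$, with $\alpha_++\alpha_-=1$. It is a perfect gas:
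\[
p_\pm=R_\pm\rho_\pm\theta_\pm,\qquad e_\pm=c_\pm\theta_\pm,\qquad R_\pm=(\gamma_\pm-1)c_\pm,
\]
where $R_\pm$ and $c_\pm$ are positive constants. We have set
\[
\rho=\alpha_+\rho_++\alpha_-\rho_-,\quad p=\alpha_+p_++\alpha_-p_-,\quad \delta p=p_+-p_-,\quad\delta\theta=\theta_+-\theta_-.
\]
Solutions $(\alpha_+,\rho_\pm,\theta_\pm,u)$ take their values in $\Omega=(0,1)\times(0,\infty)^4\times\R^d$. The parameters $\mu\varepsilon$ and $\mu$ are the mechanical and thermal relaxation times.

Symmetrizations of models of this type can be found in \cite{CHSS}, and their formal relaxation limits in \cite{Kapila,FL}. The general theory of stiff relaxation for classical solutions is due to Yong \cite{Y99,Y04}; see \cite{GY} for an application to gases with two temperatures. Pressure relaxation for barotropic mixtures was justified in \cite{BCT,BCG1}.

\subsection{Aims of the paper}

As $\mu\to0$, one expects $p_+=p_-$ and $\theta_+=\theta_-$. Let $y=\alpha_+\rho_+/\rho$ be the mass fraction, write $\langle f\rangle=yf_++(1-y)f_-$, and set
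\begin{equation}\label{slowvar}
\Gamma(y)=\frac{\langle R\rangle}{\langle c\rangle},\qquad w=\Gamma(y)\langle e\rangle,\qquad U=(\rho,y,w,u).
\end{equation}
In these variables, which we take from \cite{BCG}, the one-pressure, one-temperature model reads
\begin{equation}\tag{$K$}\label{K}
\left\{
\begin{aligned}
&D_t\rho+\rho\Div u=0,\qquad D_ty=0,\\
&D_tw+\Gamma(y)\,w\Div u=0,\\
&D_tu+\nabla w+\frac w\rho\nabla\rho=0,
\end{aligned}
\right.
\end{equation}
the other quantities being $p_\pm=\rho w$, $\theta_\pm=w/\langle R\rangle$ and $\alpha_+=yR_+/\langle R\rangle$.

Burtea, Crin-Barat and Gonin-Joubert \cite{BCG} proved that $H^s$ solutions of \eqref{BN} have a lifespan bounded below independently of $\varepsilon$ and $\mu$, and that they approach solutions of \eqref{K} at the rate $\sqrt\mu$ in $H^{s-1}$ and $\mu$ in $H^{s-2}$. To our knowledge theirs is the only available proof. It rests on a change of unknowns that makes the leading part of the damping diagonal. This change is computed with symbolic software, is invertible near equilibrium by a separate lemma, and requires $\gamma_+\neq\gamma_-$. It also leaves several stiff remainders, which are absorbed by taking $\varepsilon$ small and by using a functional with $2s+2$ recursively chosen weights.

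Our aim is to prove the same theorems without these steps. We make two observations.
\begin{itemize}
\item In logarithmic variables the damping is exactly symmetric, although not diagonal, and there is no remainder (Proposition \ref{prop:form}). The change of variables is global and the computation takes a few lines.
\item At each point $x$, the two fast variables solve an ordinary differential equation whose matrix is diagonally dominant by columns. This controls the stiff terms in $L^1$ in time, whatever the ratio of the relaxation times (Lemma \ref{lem:ode}).
\end{itemize}
The assumptions that $\gamma_+\ne\gamma_-$ and that $\varepsilon$ is small disappear as a by-product.

Two ideas are kept from \cite{BCG}: closing the $H^s$ estimate with an $L^1_t(H^{s-1})$ bound on the stiff terms, and comparing \eqref{BN} with \eqref{K} in the variables \eqref{slowvar}. No result of that paper is used. The principle that a single symmetrizer should fit both the fluxes and the source goes back to \cite{Y99,Y04}. Logarithmic unknowns are familiar from the low Mach number limit \cite{Alazard}, and the use of $\ell^1$ norms for diagonally dominant differential equations is classical \cite{Coppel}.

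\section{Reformulation of \texorpdfstring{\eqref{BN}}{(BN)}}
\subsection{Some heuristics}

Introduce the partial densities, pressures and energies
\[
m_\pm=\alpha_\pm\rho_\pm,\qquad P_\pm=\alpha_\pm p_\pm=R_\pm m_\pm\theta_\pm,\qquad E_\pm=c_\pm m_\pm\theta_\pm .
\]
The pressure $p=P_++P_-$ depends only on $m_\pm$ and $\theta_\pm$. We take their logarithms as four of the unknowns. For the fifth we take $\ln(\rho_+/\rho_-)$, up to a constant. It does not appear in $\nabla p$, and its equation contains no $\Div u$. We may therefore multiply its equation by any positive weight without affecting the symmetry, and we use this freedom to make the source symmetric.

\subsection{Symmetrization in logarithmic variables}

Fix an equilibrium $(\bar\alpha_+,\bar p,\bar\theta)\in(0,1)\times(0,\infty)^2$ with zero velocity and densities $\bar\rho_\pm=\bar p/(R_\pm\bar\theta)$. A bar denotes the value of a quantity at this state. Set
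\begin{equation}\label{defV}
V=(n_+,n_-,\tau_+,\tau_-,r,u),\qquad n_\pm=\ln\frac{m_\pm}{\bar m_\pm},\quad\tau_\pm=\ln\frac{\theta_\pm}{\bar\theta},\quad r=\ln\frac{R_+\rho_+}{R_-\rho_-}.
\end{equation}
This is a smooth diffeomorphism from $\Omega$ onto $\R^{5+d}$, and $\bar V=0$. Indeed, $V$ gives $m_\pm$ and $\theta_\pm$ directly, and then $\alpha_\pm$ through
\begin{equation}\label{inverse}
\frac{\alpha_+}{\alpha_-}=\frac{R_+m_+}{R_-m_-}\,e^{-r}.
\end{equation}
The distance to equilibrium is measured by two \emph{linear} functions of $V$:
\begin{align*}
Z_1&:=\ln(p_+/p_-)=\ell_1\cdot V,&\ell_1&=(0,0,1,-1,1,0_{\R^d}),\\
Z_2&:=\ln(\theta_+/\theta_-)=\ell_2\cdot V,&\ell_2&=(0,0,1,-1,0,0_{\R^d}).
\end{align*}
With the smooth positive function $h(z)=(e^z-1)/z$, we have
\begin{equation}\label{deltas}
\delta p=p_-h(Z_1)Z_1,\qquad\delta\theta=\theta_-h(Z_2)Z_2.
\end{equation}
We write
\[
\nu_1=\mu\varepsilon,\qquad\nu_2=\mu,\qquad\xi_i=Z_i/\nu_i,\qquad a_1=\alpha_+\alpha_-p_-^2h(Z_1),\qquad a_2=\theta_-h(Z_2).
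\]
Then $a_1,a_2$ are smooth positive functions of $V$, and the two stiff terms in the energy equations of \eqref{BN} are $a_1\xi_1$ and $a_2\xi_2$.

\begin{prop}\label{prop:form}
Let $S(V)=\diag(P_+,P_-,E_+,E_-,\alpha_+\alpha_-p_-,\rho I_d)$. For $C^1$ solutions, \eqref{BN} is equivalent to
\begin{equation}\label{form}
\partial_tV+\sum_{j=1}^dA^j(V)\partial_jV+\sum_{i=1}^2a_i(V)\,\xi_i\,S(V)^{-1}\ell_i=0,
\end{equation}
where the matrices $A^j$ are smooth on $\R^{5+d}$ and independent of $\varepsilon,\mu$, and each $SA^j$ is symmetric.
\end{prop}

\begin{proof}
The mass equations say that $D_tn_\pm+\Div u=0$. Assume that they hold. Then $\partial_t(m_\pm e_\pm)+\Div(m_\pm e_\pm u)=E_\pm D_t\tau_\pm$. Also $D_t(m_+/m_-)=0$, so \eqref{inverse} gives $\alpha_+\alpha_-D_tr=-D_t\alpha_+$. Finally $\nabla P_\pm=P_\pm\nabla(n_\pm+\tau_\pm)$. Hence \eqref{BN} is equivalent to
\[
\left\{
\begin{aligned}
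&P_\pm D_tn_\pm+P_\pm\Div u=0,\\
&E_\pm D_t\tau_\pm+P_\pm\Div u=\mp(a_1\xi_1+a_2\xi_2),\\
&\alpha_+\alpha_-p_-D_tr=-a_1\xi_1,\\
&\rho D_tu+P_+\nabla(n_++\tau_+)+P_-\nabla(n_-+\tau_-)=0.
\end{aligned}
\right.
\]
The matrix in front of $D_tV$ is $S$, the other first-order terms are symmetric, and the right-hand side is $-a_1\xi_1\ell_1-a_2\xi_2\ell_2$.
\end{proof}

\subsection{Fast and slow variables}

Taking the scalar product of \eqref{form} with $\ell_1$ and $\ell_2$, we obtain for $Z=(Z_1,Z_2)$ and $\xi=(\xi_1,\xi_2)$
\begin{equation}\label{fast}
\partial_tZ+B(V)\xi=f,\qquad B=\begin{pmatrix}(k+\omega)a_1&ka_2\\ ka_1&ka_2\end{pmatrix},\qquad f_i=-\ell_i\cdot\sum_{j}A^j(V)\partial_jV,
\end{equation}
where $k=1/E_++1/E_->0$ and $\omega=1/(\alpha_+\alpha_-p_-)>0$.

We turn to the slow variables \eqref{slowvar}. The mass equations give $D_ty=0$, and the sum of the energy equations gives $\rho D_t\langle e\rangle+p\Div u=0$. Since $\sum_\pm m_\pm(R_\pm-\Gamma c_\pm)=0$,
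\begin{equation}\label{defq}
q:=p-\rho w=\sum_\pm m_\pm(R_\pm-\Gamma c_\pm)\theta_\pm=m_+(R_+-\Gamma c_+)\,\delta\theta .
\end{equation}
Write \eqref{K} as $\partial_tU+\sum_j\tilde A^j(U)\partial_jU=0$. Substituting $p=\rho w+q$ in the energy and momentum equations, we see that every solution of \eqref{BN} satisfies
\begin{equation}\label{slow}
\partial_tU+\sum_j\tilde A^j(U)\partial_jU=G:=-\frac1\rho\,\big(0,\,0,\,\Gamma q\Div u,\,\nabla q\big).
\end{equation}
The matrices $\tilde A^j$ are symmetrized by $\tilde S=\diag(w/\rho^2,1,1/(\Gamma w),I_d)$ on the convex set $\cO_*=(0,\infty)\times(0,1)\times(0,\infty)\times\R^d$.

\section{Main results}

Let $s>d/2+1$ be a real number, $\Lambda=(1-\Delta)^{1/2}$, and $\|\cdot\|_\sigma=\|\Lambda^\sigma\cdot\|_{L^2}$ the norm of $H^\sigma(\R^d)$. Constants may depend on $d,s,R_\pm,c_\pm$ and the reference state, but never on $\varepsilon$ or $\mu$.

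Fix a compact set $K\subset(0,1)\times(0,\infty)^2$ and $M>0$. We consider functions $\alpha_{+,0}$, $p_0$, $\theta_0$, $u_0$, $\delta p_0$, $\delta\theta_0$, which may depend on $\varepsilon$ and $\mu$, such that $(\alpha_{+,0},p_0,\theta_0)$ takes its values in $K$ and
\begin{equation}\label{data1}
\mathcal D:=\|(\alpha_{+,0}-\bar\alpha_+,\,p_0-\bar p,\,\theta_0-\bar\theta,\,u_0,\,\delta p_0,\,\delta\theta_0)\|_s\leq M.
\end{equation}
The initial temperatures and densities are defined by
\begin{equation}\label{data2}
\theta_{\pm,0}=\theta_0\pm\alpha_{\mp,0}\,\delta\theta_0,\qquad R_\pm\rho_{\pm,0}\theta_{\pm,0}=p_0\pm\alpha_{\mp,0}\,\delta p_0 .
\end{equation}

\begin{theorem}[Uniform local well-posedness]\label{thm:LWP}
There are positive constants $\eta_0,T,C$, depending only on $K$ and $M$, with the following property. For all $\varepsilon,\mu>0$ and all data \eqref{data1}--\eqref{data2} with $\|(\delta p_0,\delta\theta_0)\|_{s-1}\leq\eta_0$, system \eqref{BN} has a unique solution such that
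\[
(\alpha_+-\bar\alpha_+,\rho_\pm-\bar\rho_\pm,\theta_\pm-\bar\theta,u)\in C([0,T];H^s)\cap C^1([0,T];H^{s-1}).
\]
Its values lie in a compact subset of $\Omega$ depending only on $K$ and $M$, and
\begin{gather}
\|(\alpha_+-\bar\alpha_+,\rho_\pm-\bar\rho_\pm,\theta_\pm-\bar\theta,u)\|_{L^\infty_T(H^s)}^2+\frac{\|\delta p\|^2_{L^2_T(H^s)}}{\mu\varepsilon}+\frac{\|\delta\theta\|^2_{L^2_T(H^s)}}{\mu}\leq C\mathcal D^2,\label{bound1}\\
\frac{\|\delta p\|_{L^1_T(H^{s-1})}}{\mu\varepsilon}+\frac{\|\delta\theta\|_{L^1_T(H^{s-1})}}{\mu}\leq C.\label{bound2}
\end{gather}
\end{theorem}

\begin{theorem}[Relaxation limit]\label{thm:relax}
Consider a family of solutions given by Theorem \ref{thm:LWP}, with slow variables $U^{\varepsilon,\mu}$. Assume that their initial values $U_0^{\varepsilon,\mu}$ converge to $U_0^*$ in $\bar U+H^s$ along some sequence of parameters. After decreasing $T=T(K,M)$ if necessary, \eqref{K} has a unique solution $U^*\in\bar U+C([0,T];H^s)$ with initial value $U^*_0$, and there is $C=C(K,M)$ such that
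\begin{align*}
\|U^{\varepsilon,\mu}-U^*\|_{L^\infty_T(H^{s-1})}&\leq C\big(\sqrt\mu+\|U_0^{\varepsilon,\mu}-U_0^*\|_{s-1}\big),\\
\|U^{\varepsilon,\mu}-U^*\|_{L^\infty_T(H^{s-2})}&\leq C\big(\mu+\|U_0^{\varepsilon,\mu}-U_0^*\|_{s-2}\big).
\end{align*}
\end{theorem}

\begin{remark}
These are Theorems 3.1 and 3.2 of \cite{BCG}, without the restrictions $\gamma_+\neq\gamma_-$, $\varepsilon\leq\varepsilon_0$ and $\mu\leq1$. We have corrected three omissions in the printed statements.
\begin{enumerate}
\item The constant $M$ also bounds $u_0,\delta p_0,\delta\theta_0$ in $H^s$. This is how it is used in the proof in \cite{BCG}, where it is redefined so as to dominate the whole initial energy.
\item The right-hand side of \eqref{bound1} contains $u_0$. Otherwise the inequality fails at $t=0$.
\item The initial error in Theorem \ref{thm:relax} carries the factor $C$, as it does in the energy estimate invoked in \cite{BCG}. Without it, the flow of \eqref{K} would not increase the unweighted Sobolev distance between solutions, which is false in general even for small sound waves.
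\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:LWP}}

The standard facts that we need are stated in the Appendix. We use the product and composition estimates \eqref{product} and \eqref{composition} without further mention.

Since $H^{s-1}\subset L^\infty$, if $\eta_0$ is small enough in terms of $K$, the data \eqref{data2} stay in a compact subset of $\Omega$ depending only on $K$ and $M$. By \eqref{defV} and \eqref{deltas}, there is $C_0=C_0(K,M)$ such that
\begin{equation}\label{V0}
\|V(0)\|_s\leq C_0\mathcal D\leq M_0:=C_0M,\qquad\|Z(0)\|_{s-1}\leq C_0\eta_0 .
\end{equation}
For fixed $\varepsilon$ and $\mu$, Propositions \ref{prop:form} and \ref{prop:classical} give a unique maximal solution $V$ of \eqref{form}, continuous in $H^s$ and $C^1$ in $H^{s-1}$. It can be continued as long as $\|V\|_s$ stays bounded.

In the next three statements we fix $L>0$ and a time $t$, and we assume that
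\begin{equation}\label{boot}
\|V\|_s\leq L\quad\text{on }[0,t].
\end{equation}
The symbols $C_L$ and $c_L$ denote positive constants depending only on $L$. In particular $k,\omega,a_1,a_2$ and the diagonal entries of $S$ lie between $c_L$ and $C_L$.

\begin{lemma}\label{lem:ode}
Let $z\in C^1([0,t];L^2(\R^d;\R^2))$ and $\zeta_i=z_i/\nu_i$. If $\partial_tz+B(V)\zeta=g$, then
\[
\|\zeta\|_{L^1_t(L^2)}\leq C_L\big(\|z(0)\|_{L^2}+\|g\|_{L^1_t(L^2)}\big).
\]
\end{lemma}

\begin{proof}
If $\varphi\geq0$ satisfies $\partial_t\varphi+\lambda\varphi\leq\psi$ for a constant $\lambda>0$, then Duhamel's formula and Minkowski's inequality give
\begin{equation}\label{duhamel}
\lambda\|\varphi\|_{L^1_t(L^2)}\leq\|\varphi(0)\|_{L^2}+\|\psi\|_{L^1_t(L^2)}.
\end{equation}
For almost every $x$, the function $z(\cdot,x)$ is absolutely continuous and
\begin{align}
\partial_t|z_1|+(k+\omega)a_1|\zeta_1|&\leq ka_2|\zeta_2|+|g_1|,\label{z1}\\
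\partial_t|z_2|+ka_2|\zeta_2|&\leq ka_1|\zeta_1|+|g_2|.\label{z2}
\end{align}
Choose a constant $\beta\in(0,1]$, depending only on $L$, such that $2\beta k\leq\omega$. Then $\varphi=|z_1|+(1+\beta)|z_2|$ satisfies
\[
\partial_t\varphi+\tfrac12\omega a_1|\zeta_1|+\beta ka_2|\zeta_2|\leq3|g|.
\]
Let $\nu_i$ be the larger of $\nu_1,\nu_2$. As $|\zeta_1|+|\zeta_2|\geq\varphi/(2\nu_i)$, we get $\partial_t\varphi+c_L\varphi/\nu_i\leq3|g|$. Since $|\zeta_i|\leq\varphi/\nu_i$, inequality \eqref{duhamel} gives the required bound for $\zeta_i$. For the other index $j$, either \eqref{z1} or \eqref{z2} gives $\partial_t|z_j|+c_L|z_j|/\nu_j\leq C_L|\zeta_i|+|g|$, and we apply \eqref{duhamel} once more.
\end{proof}

\begin{prop}\label{prop:fast}
We have $N(t):=\|\xi\|_{L^1_t(H^{s-1})}\leq C_L\big(\|Z(0)\|_{s-1}+t\big)$.
\end{prop}

\begin{proof}
In \eqref{fast} we have $\|f\|_{s-1}\leq C_L$. Lemma \ref{lem:ode} with $z=Z$ gives
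\[
\|\xi\|_{L^1_t(L^2)}\leq C_L\big(\|Z(0)\|_{L^2}+t\big).
\]
Next take $z=\Lambda^{s-1}Z$, for which $g=\Lambda^{s-1}f-[\Lambda^{s-1},B(V)]\xi$. By the commutator estimate \eqref{commutator},
\[
N(t)\leq C_L\big(\|Z(0)\|_{s-1}+t+\|\xi\|_{L^1_t(H^{s-2})}\big).
\]
For every $\delta>0$ we have $\|\xi\|_{s-2}\leq\delta\|\xi\|_{s-1}+C_\delta\|\xi\|_{L^2}$. Since $N(t)$ is finite, the choice $\delta=1/(2C_L)$ concludes the proof.
\end{proof}

\begin{prop}\label{prop:energy}
There is $C_1\geq1$, depending on $M_0$ but not on $L$, such that
\[
\|V(t)\|_s^2+c_L\sum_{i=1}^2\frac{\|Z_i\|_{L^2_t(H^s)}^2}{\nu_i}\leq C_1e^{C_L(t+N(t))}\|V(0)\|_s^2 .
\]
\end{prop}

\begin{proof}
Equation \eqref{form} gives
\begin{equation}\label{dtV}
\|\partial_tV\|_{L^\infty}\leq C\|\partial_tV\|_{s-1}\leq C_L(1+\|\xi\|_{s-1}).
\end{equation}
We apply Lemma \ref{lem:energy} with $\sigma=s$, $v=W=V$ and $g=-\sum_ia_i\xi_iS^{-1}\ell_i$. By \eqref{commutator},
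\[
\Lambda^sg=-\sum_ia_i(\Lambda^s\xi_i)S^{-1}\ell_i+g_0,\qquad\|g_0\|_{L^2}\leq C_L\|V\|_s\|\xi\|_{s-1}.
\]
Since $\ell_i\cdot\Lambda^sV=\Lambda^sZ_i$, the main term has a sign:
\[
\int S\Lambda^sg\cdot\Lambda^sV\leq-\sum_i\frac1{\nu_i}\int a_i|\Lambda^sZ_i|^2+C_L\|\xi\|_{s-1}\|V\|_s^2 .
\]
Hence $\cE=\int S(V)\Lambda^sV\cdot\Lambda^sV$ satisfies
\[
\cE'+c_L\sum_i\frac{\|Z_i\|_s^2}{\nu_i}\leq C_L(1+\|\xi\|_{s-1})\,\cE ,
\]
and Gr\"onwall's lemma gives
\[
\cE(t)+c_L\sum_i\frac{\|Z_i\|_{L^2_t(H^s)}^2}{\nu_i}\leq e^{C_L(t+N(t))}\cE(0).
\]
It remains to compare $\cE$ with $\|V\|_s^2$. By \eqref{V0}, $C_2^{-1}I\leq S(V(0))\leq C_2I$ for some $C_2=C_2(M_0)\geq1$. Integrating in time the logarithmic derivatives of the diagonal entries of $S(V)$ and using \eqref{dtV}, we find $S(V(t))\geq e^{-C_L(t+N(t))}S(V(0))$. The claim follows with $C_1=C_2^2$.
\end{proof}

We now choose $L=2\sqrt{C_1}\,M_0$. By Proposition \ref{prop:fast} and \eqref{V0}, the exponent in Proposition \ref{prop:energy} is at most $C_L(C_0\eta_0+t)$. Fix $\eta_0$ and $T$, depending only on $K$ and $M$, such that $C_L(C_0\eta_0+T)\leq\ln2$. If \eqref{boot} holds for some $t\leq T$, then
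\[
\|V(t)\|_s^2\leq2C_1M_0^2=L^2/2 .
\]
By continuity, $\|V\|_s$ cannot reach the value $L$ on $[0,T]$. So the solution exists on $[0,T]$ and satisfies \eqref{boot} there.

The physical unknowns are smooth functions of $V$, and \eqref{deltas} gives $\|\delta p\|_\sigma\leq C\|Z_1\|_\sigma$ and $\|\delta\theta\|_\sigma\leq C\|Z_2\|_\sigma$ for $\sigma\in\{s-1,s\}$. Therefore \eqref{bound1} follows from Proposition \ref{prop:energy} and \eqref{V0}, and \eqref{bound2} from Proposition \ref{prop:fast}. Uniqueness is inherited from \eqref{form} through the diffeomorphism \eqref{defV}. \qed

\section{Proof of Theorem \ref{thm:relax}}

All constants in this section depend only on $K$ and $M$. By Theorem \ref{thm:LWP}, $U=U^{\varepsilon,\mu}$ is bounded in $\bar U+H^s$ and takes its values in a fixed compact subset of $\cO_*$. Passing to the limit, we see that the same holds for $U_0^*$. After decreasing $T$, Proposition \ref{prop:classical} provides the solution $U^*$ on $[0,T]$, with bounds of the same kind. In particular $\|\partial_tU^*\|_{L^\infty}\leq C$.

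By \eqref{slow}, the difference $W=U-U^*$ solves
\[
\partial_tW+\sum_j\tilde A^j(U^*)\partial_jW=g:=G-\sum_j\big(\tilde A^j(U)-\tilde A^j(U^*)\big)\partial_jU .
\]
Let $\sigma\in\{s-1,s-2\}$. Since $s>3/2$, we have $|\sigma|\leq s-1$, so functions in $H^{s-1}$ are multipliers of $H^\sigma$. By the mean value formula on the convex set $\cO_*$, the last sum is the product of $W$ with a matrix that is bounded in $H^{s-1}$. Moreover, \eqref{slow} and \eqref{defq} give $\|G\|_\sigma\leq C\|q\|_{\sigma+1}\leq C\|\delta\theta\|_{\sigma+1}$. Thus
\[
\|g\|_\sigma\leq C\|W\|_\sigma+C\|\delta\theta\|_{\sigma+1}.
\]
Lemma \ref{lem:energy}, with $v=U^*$ and the symmetrizer $\tilde S$, and Gr\"onwall's lemma yield
\[
\|W\|_{L^\infty_T(H^\sigma)}\leq C\big(\|W(0)\|_\sigma+\|\delta\theta\|_{L^1_T(H^{\sigma+1})}\big).
\]
For $\sigma=s-1$, the last norm is at most $\sqrt T\,\|\delta\theta\|_{L^2_T(H^s)}\leq C\sqrt\mu$ by \eqref{bound1}. For $\sigma=s-2$, it is at most $C\mu$ by \eqref{bound2}. \qed

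\section{Appendix}

We collect here the classical tools used above; none of them involves the relaxation structure. For $s'>d/2$, the space $H^{s'}$ is an algebra embedded in $L^\infty$. By duality and interpolation,
\begin{equation}\label{product}
\|ab\|_\sigma\leq C\|a\|_{s'}\|b\|_\sigma\qquad\text{for }|\sigma|\leq s'.
\end{equation}
Let $\Phi$ be smooth on an open set $\cO\subset\R^n$, and let $\bar v\in\cO$. If $v$ takes its values in a compact set $K'\subset\cO$ and $\|v-\bar v\|_s\leq L$, then (see \cite[Section 2.8]{BCD})
\begin{equation}\label{composition}
\|\Phi(v)-\Phi(\bar v)\|_s\leq C(\Phi,K',L)\,\|v-\bar v\|_s .
\end{equation}
In particular $\Phi(v)$ is a multiplier of $H^\sigma$ for $|\sigma|\leq s$.

From now on $\cO$ is convex, $A^j,S,Q$ are smooth on $\cO$, $S$ is symmetric positive definite, each $SA^j$ is symmetric, and $Q(\bar v)=0$.

\begin{prop}[Local existence; see \cite{Kato} and {\cite[Chapter 10]{BS}}]\label{prop:classical}
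If $v_0$ takes its values in a compact set $K'\subset\cO$ and $\|v_0-\bar v\|_s\leq L$, then the problem
\[
\partial_tv+\sum_jA^j(v)\partial_jv=Q(v),\qquad v(0)=v_0,
\]
has a unique solution with $v-\bar v\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. The time $T>0$, a bound for $\|v-\bar v\|_s$, and a compact subset of $\cO$ containing the values of $v$ can be chosen in terms of the system, $K'$ and $L$ only. In particular, if $\cO=\R^n$, the solution can be continued as long as $\|v-\bar v\|_s$ stays bounded.
\end{prop}

The next estimate is well known (see \cite{Lannes}). We include a proof because we need it for $\sigma=s-2$, which may be negative.

\begin{lemma}\label{lem:comm}
For $1-s\leq\sigma\leq s$ and any constant $\bar a$,
\begin{equation}\label{commutator}
\|[\Lambda^\sigma,a]b\|_{L^2}\leq C\|a-\bar a\|_s\|b\|_{\sigma-1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\bar a=0$. Let $J(\kappa)=(1+|\kappa|^2)^{1/2}$. For two frequencies $\kappa,\kappa'$, put $X=J(\kappa)$, $Y=J(\kappa')$ and $D=J(\kappa-\kappa')$, so that $|X-Y|\leq D$. We claim that
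\[
|X^\sigma-Y^\sigma|\leq CD^sY^{\sigma-1}\big(D^{1-s}+Y^{1-s}+X^{1-s}\big).
\]
If $1/2\leq X/Y\leq2$, the left-hand side is at most $CDY^{\sigma-1}$. If $X>2Y$, it is at most $2X^sY^{\sigma-s}$, and $X\leq2D$. If $Y>2X$, it is at most $2Y^{\sigma+s-1}X^{1-s}$, and $Y\leq2D$. This proves the claim.

Set $F=J^s|\hat a|$, $H=J^{\sigma-1}|\hat b|$ and $\chi=J^{1-s}\in L^2$. The Fourier transform of $[\Lambda^\sigma,a]b$ is then bounded by a constant times $(\chi F)*H+F*(\chi H)+\chi\,(F*H)$. By the inequalities of Young and Cauchy--Schwarz, each term has $L^2$ norm at most $\|\chi\|_{L^2}\|F\|_{L^2}\|H\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $v-\bar v\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, with $\|v-\bar v\|_s\leq L$ and $v$ taking its values in a compact set $K'\subset\cO$. Let $1-s\leq\sigma\leq s$, and let $W,g\in C([0,T];H^\sigma)$ satisfy $\partial_tW+\sum_jA^j(v)\partial_jW=g$. Then $\cE=\int S(v)\Lambda^\sigma W\cdot\Lambda^\sigma W$ is absolutely continuous and
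\[
\cE'\leq C(K',L)\,(1+\|\partial_tv\|_{L^\infty})\,\cE+2\int S(v)\Lambda^\sigma g\cdot\Lambda^\sigma W .
\]
\end{lemma}

\begin{proof}
The function $Y=\Lambda^\sigma W\in C([0,T];L^2)$ solves the same system with the source $\Lambda^\sigma g-g_1$, where $g_1=\sum_j[\Lambda^\sigma,A^j(v)]\partial_jW$. By \eqref{commutator}, $\|g_1\|_{L^2}\leq C\|W\|_\sigma$. The coefficients are Lipschitz, so Friedrichs' energy identity holds for $L^2$ solutions, by mollification (see \cite[Chapter 2]{BS}):
\[
\cE'=\int\Big(\partial_t\big(S(v)\big)+\sum_j\partial_j\big(S(v)A^j(v)\big)\Big)Y\cdot Y+2\int S(v)(\Lambda^\sigma g-g_1)\cdot Y .
\]
The result follows, since $\|\nabla v\|_{L^\infty}\leq CL$ and $\cE$ is comparable to $\|W\|_\sigma^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alazard} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 1--73.

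\bibitem{BN} M. R. Baer and J. W. Nunziato, A two-phase mixture theory for the deflagration-to-detonation transition (DDT) in reactive granular materials, \emph{Int. J. Multiphase Flow} 12 (1986), 861--889.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{BCG1} C. Burtea, T. Crin-Barat and P. Gonin-Joubert, On the relaxation towards mechanical equilibrium for two-pressure compressible flows, arXiv:2602.01890 (2026).

\bibitem{BCG} C. Burtea, T. Crin-Barat and P. Gonin-Joubert, Pressure and temperature relaxation limit for a one-velocity Baer--Nunziato model, arXiv:2605.23693 (2026).

\bibitem{BCT} C. Burtea, T. Crin-Barat and J. Tan, Relaxation limit for a damped one-velocity Baer--Nunziato model to a Kapila model, arXiv:2109.07746 (2021).

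\bibitem{Coppel} W. A. Coppel, \emph{Stability and Asymptotic Behavior of Differential Equations}, Heath, 1965.

\bibitem{CHSS} F. Coquel, J.-M. H\'erard, K. Saleh and N. Seguin, Two properties of two-velocity two-pressure models for two-phase flows, \emph{Commun. Math. Sci.} 12 (2014), 593--600.

\bibitem{FL} T. Fl\aa tten and H. Lund, Relaxation two-phase flow models and the subcharacteristic condition, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 2379--2407.

\bibitem{GY} V. Giovangigli and W.-A. Yong, Volume viscosity and internal energy relaxation: error estimates, \emph{Nonlinear Anal. Real World Appl.} 43 (2018), 213--244.

\bibitem{Kapila} A. K. Kapila, R. Menikoff, J. B. Bdzil, S. F. Son and D. S. Stewart, Two-phase modeling of deflagration-to-detonation transition in granular materials: reduced equations, \emph{Phys. Fluids} 13 (2001), 3002--3024.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

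\bibitem{Lannes} D. Lannes, Sharp estimates for pseudo-differential operators with symbols of limited smoothness and commutators, \emph{J. Funct. Anal.} 232 (2006), 495--539.

\bibitem{Y99} W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, \emph{J. Differential Equations} 155 (1999), 89--132.

\bibitem{Y04} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 247--266.

\end{thebibliography}

\end{document}
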